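# Stable Skyrmions of every charge in a homogeneous two-component Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an infinite, phase-separating two-component condensate of constant total density supports stationary Skyrmions of every topological charge, stable against all three-dimensional perturbations, once one component feels an arbitrarily weak uniform synthetic magnetic field. Without the field, we prove that Skyrmions exist for every pair of circulations and are stable within the cylindrical ansatz, but that no stationary Skyrmion is a local minimum of the unrestricted energy.

---

At fixed total density, the order parameter of a two-component condensate lies on a three-sphere, so localised textures carry an integer charge $Q$, as in Skyrme's model [1]. Such Skyrmions can be imprinted optically, but tend to collapse [2]. Battye, Cooper and Sutcliffe [3] gave numerical evidence that phase separation prevents this. They reported stable solutions with $Q=1,2$ in three dimensions. Within a cylindrical ansatz they found larger charges, but only with a singly quantised vortex ring, and they left open the full stability for $Q\ge3$.

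Later stability studies have been mostly numerical and have concentrated on trapped gases. Savage and Ruostekoski [4] stabilised a trapped Skyrmion by rotating one component, an idea that we borrow. Multiply quantised lines [5], the dependence on trap parameters [6] and non-Abelian gauge fields [7] have also been simulated, and the analogy with cosmic vortons has been developed [8]. On the rigorous side, Lin, Lin and Wei [9] constructed Skyrmions as critical points of Gross–Pitaevskii functionals. Can one prove that *stable* Skyrmions exist, without a trap or an imposed symmetry, and for which charges?

In this Letter we show that every charge occurs in an arbitrarily weak uniform field, and that the field cannot be removed. Our Skyrmion is a large droplet of the second component, pierced by a vortex whose core is filled with the first. Twisting the phase of the first component along this long core costs almost nothing, whereas undoing the twist requires a fixed energy. The benefit of a long core was noticed numerically in Ref. [6].

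We use the functional of Ref. [3], with lengths in units of $\xi_\Delta/2$, where $\xi_\Delta$ is the domain-wall width defined there. For $\psi=(\psi_1,\psi_2):\mathbb R^3\to S^3\subset\mathbb C^2$, the energy and particle number are

$$E=\int\big(|\nabla_A\psi|^2+|\psi_1|^2|\psi_2|^2\big),\qquad \mathcal N=\int|\psi_2|^2 .\tag{1}$$

Here $\nabla_A\psi=(\nabla\psi_1,(\nabla-iA)\psi_2)$ and $A(x)=\frac b2\,e_z\times x$. The model of Ref. [3] is $b=0$. For every $b$ the system is homogeneous, being invariant under the translations

$$\psi^x(y)=\big(\psi_1(x+y),\,e^{-iA(x)\cdot y}\psi_2(x+y)\big).\tag{2}$$

All fields have finite $E$ and $\mathcal N$, with $\psi-(1,0)\in L^6$. A *Skyrmion* is a smooth critical point of $E-\mu\mathcal N$, for some $\mu$, which tends to $(1,0)$ at infinity and has degree $Q\neq0$. It is *stable* if it minimises $E$ among all fields with the same $\mathcal N$ in an $L^6$ neighbourhood. This covers every perturbation that is small in the energy norm.

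We write the prescribed number as $N=\frac43\pi R^3$, so that $R=(6/\pi)^{1/3}\eta$ in the notation of Ref. [3]. In cylindrical coordinates $(\rho,\chi,z)$, a field is *$m$-equivariant* if $\psi_1$ and $e^{-im\chi}\psi_2$ do not depend on $\chi$.

**Theorem 1.** *Fix an integer $Q\ne0$ and $3<\beta_1<\beta_2<4$. If $R$ is sufficiently large and*

$$b=\beta R^{-2}\log R,\qquad \beta_1\le\beta\le\beta_2,\tag{3}$$

*there is a stable Skyrmion of charge $Q$ and number $N$.*

Thus every sufficiently small $b>0$ stabilises charge $Q$ over an interval of particle numbers.

**Theorem 2.** *Let $b=0$, and fix integers $m\ge1$, $n\ne0$. For all sufficiently large $R$ there is a Skyrmion $(\psi_1(\rho,z),f(\rho,z)e^{im\chi})$, $f\ge0$, with number $N$ and charge $Q=mn$, which is stable among $m$-equivariant fields. Its energy is $4\pi R^2+(4\pi m^2+o(1))R\log R$.*

**Theorem 3.** *If $b=0$, no Skyrmion is stable, whatever its charge, number or symmetry.*

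We prove Theorems 1 and 2 together. *Case I* means all fields, with $b$ as in (3), and we then set $m=1$. *Case II* means $m$-equivariant fields, with $b=\beta=0$. Balls are denoted by $B_t$, and constants $C$ are independent of $R$. The symbol $\ell$ stands for a constant times some fixed power of $\log R$. We put $L=\exp\sqrt{\log R}$, so that $L=R^{o(1)}$ and $\ell L^{-1/2}\to0$.

We begin with the non-topological droplet. Write $g=|\psi_2|^2=\sin^2\alpha$ with $0\le\alpha\le\pi/2$, let $q=1-g$, and let $\phi_j$ be the phase of $\psi_j$. The energy density is $p+k_1+k_2$, where

$$p=|\nabla\alpha|^2+gq\ge|\nabla g|,\qquad k_1=q|\nabla\phi_1|^2,\qquad k_2=g|\nabla\phi_2-A|^2 .$$

Let $E_*$ be the infimum of $E$ at $\mathcal N=N$, and let $\Lambda=E_*/N$. Stretching a field by a factor $\lambda$ in the $z$ direction multiplies $\mathcal N$ by $\lambda$, and $E$ by at most $\max(\lambda,1/\lambda)$. Hence every field satisfies

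$$J:=E+2\Lambda|\mathcal N-N|\ \ge\ E_*+\Lambda|\mathcal N-N|.\tag{4}$$

For an upper bound take $(\cos\alpha,\sin\alpha\,e^{im\chi})$ with $\alpha=\min(\rho,\arctan e^{R-|x|})$. The region where $\alpha=\rho$ has volume $O(R)$, and elsewhere $p=|\nabla g|$. So $\int p=4\pi R^2+O(R)$ and $\mathcal N=N+O(R)$. Also $k_2=g(m^2/\rho^2-mb+|A|^2)$ and $\int g/\rho^2\le4\pi R\log R+CR$. After a stretch to correct the number, we obtain

$$E_*\le4\pi R^2+\int_{B_R}|A|^2+4\pi\Big(m^2-\frac{m\beta}3\Big)R\log R+CR.\tag{5}$$

Conversely, suppose that $E\le CR^2$ and $\mathcal N\ge N-CR$. Since $g^{3/2}\ge g-gq$, the sharp Sobolev inequality gives, for every $\hat g\ge g$ in $W^{1,1}$,

$$\int|\nabla\hat g|\ge(36\pi)^{1/3}(\mathcal N-E)^{2/3}\ge4\pi R^2-CR.\tag{6}$$

In particular $\Lambda\sim3/R$. We shall work in the set

$$\mathcal S=\{J\le E_*+\epsilon\},\qquad \epsilon=\delta^4,$$

where the small number $\delta$ will be fixed independently of $R$. By (4)–(6), fields in $\mathcal S$ have $|\mathcal N-N|\le CR$, $E\le4\pi R^2+\ell R$ and $\int k_2\le\ell R$. Applying (4) to $(|\psi_1|,\psi_2)$ gives $\int k_1\le\epsilon$.

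**Lemma 1.** *After a translation (along the axis in case II), a field in $\mathcal S$ satisfies $\|g-1_{B_R}\|_{L^1}\le\ell R^{5/2}$. There is a smooth cutoff $\zeta$, supported in $B_R$ and equal to $1$ on $B_{R-R/(2L)}$, with*

$$\int(\zeta p+q|\nabla\zeta|)\le\ell R.\tag{7}$$

*Proof.* The set $G_t=\{g>t\}$ obeys $|1_{G_t}-g|\le gq/[t(1-t)]$. By the isoperimetric inequality, its perimeter is at least $4\pi R^2-\min\{4\pi R^2,\,CR/[t(1-t)]\}$. By the coarea formula, the perimeters integrate over $0<t<1$ to at most $4\pi R^2+\ell R$. Hence $\operatorname{Per}G_t\le4\pi R^2+\ell R$ for some $t\in[\frac14,\frac34]$.

The quantitative isoperimetric inequality [10] provides a ball $B$ of the same volume with $|G_t\triangle B|\le C|B|(\operatorname{Per}G_t/\operatorname{Per}B-1)^{1/2}$. This gives the first claim. In case II the rotated copies of $B$ serve equally well, so its centre is within $\ell R^{1/2}$ of the axis.

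For any cutoff $\zeta$, let $Y$ denote the left side of (7). The function $\hat g=g+\zeta q$ has $|\nabla\hat g|\le(1-\zeta)p+q|\nabla\zeta|$. Using (6), and then $q\le gq+q^{3/2}$ with the Sobolev inequality, we find

$$Y\le\ell R+2\int q|\nabla\zeta|,\qquad \int_{\{\zeta=1\}}q\le Y+CY^{3/2}.$$

Apply this to three nested cutoffs, each falling across a shell of width $R/(6L)$. The integrals of $q$ over their supports are successively at most $R^{5/2+o(1)}$, $R^{9/4+o(1)}$ and $R^{15/8+o(1)}$. The third cutoff therefore satisfies (7). ∎

We turn to the topology. The degree alone gives no protection, because a texture can shrink to a point at vanishing cost. We use instead the degree of a locally averaged field, in the spirit of Refs. [11]. This requires the following estimate. In Lemmas 2 and 3, $C$ is also independent of $\delta$, and $R$ is so large that $b,2\Lambda\le1$.

**Lemma 2.** *Given $\kappa>0$, if $\delta$ is small enough then $\int_{B_{4\delta}}|\nabla\psi^x|^2\le\kappa\delta$ for all $\psi\in\mathcal S$ and all $x$.*

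*Proof in case I.* Suppose this fails along a sequence $\delta_j\to0$. By (2) we may take $x=0$. The rescaled maps $w_j(y)=(|\psi_1|,\psi_2)(\delta_jy)$ take values in a closed hemisphere of $S^2$. For fixed $T$, (4) implies

$$\|\nabla w_j\|_{L^2(B_T)}\le\|\nabla w'\|_{L^2(B_T)}+o(1)$$

uniformly over hemisphere-valued $w'$ equal to $w_j$ outside $B_T$.

Stereographic projection identifies the hemisphere with the unit disc in a bi-Lipschitz way, so we may interpolate linearly. Interpolating to a constant gives, for $s<t\le T$,

$$\int_{B_s}|\nabla w_j|^2\le C\int_{B_t\setminus B_s}|\nabla w_j|^2+C_T(t-s)^{-2}.$$

The usual hole-filling iteration bounds $w_j$ in $H^1_{\rm loc}$. A subsequence converges to some $w$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.

Now let $w'=w$ outside $B_T$, and cut $B_{T+1}\setminus B_T$ into $K$ shells. Along a subsequence, one shell carries energy at most $C_T/K$ for both $w_j$ and $w$. Interpolating from $w'$ to $w_j$ across it, and then letting $K\to\infty$, gives

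$$\liminf_j\int_{B_T}|\nabla w_j|^2\le\int_{B_T}|\nabla w'|^2 .$$

So $w$ minimises the Dirichlet energy on every ball. It does so among all $S^3$-valued maps, since replacing the first component by its modulus does not raise the energy. Schoen and Uhlenbeck [12] proved that every such map $\mathbb R^3\to S^3$ is constant. Taking $w'=w$ and $T=4$, and recalling $\int k_1\le\delta_j^4$, we reach a contradiction.

*Proof in case II.* Put $\mathcal D(\alpha)=|\nabla\alpha|^2+m^2g/\rho^2$. By (4), the nonnegative function $|\nabla\psi|^2-\mathcal D(\alpha)$ has integral at most $\epsilon$. Also by (4), every axisymmetric competitor $\alpha'$, with $g'=\sin^2\alpha'$, satisfies

$$\int\mathcal D(\alpha)\le\int\mathcal D(\alpha')+2\int|g-g'|+\epsilon.\tag{8}$$

First take $\alpha'=\min(\alpha,\bar\alpha)$ with $\bar\alpha=2\arctan\sqrt{2\rho}$. This alters $\alpha$ only for $\rho<\frac12$. In the identity

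$$\mathcal D(\alpha)=\alpha_z^2+\Big(\alpha_\rho-\frac{\sin\alpha}{2\rho}\Big)^2-\frac{(\cos\alpha)_\rho}{\rho}+\Big(m^2-\frac14\Big)\frac g{\rho^2},$$

the first two terms vanish for $\bar\alpha$. The third has the same integral for $\alpha$ and $\alpha'$, because finite energy forces $\alpha\to0$ as $\rho\to0$ for almost every $z$. Thus (8) yields $\int(g-g')/\rho^2\le4\epsilon$. Since $g'\le8\rho$, balls centred on the axis obey $\int_{B_t}g/\rho^2\le C(t^2+\epsilon)$.

Next take $\alpha'=(1-\zeta^2)\alpha$, with $\zeta$ a cutoff between $B_t$ and $B_{2t}$. Convexity gives $|\nabla\alpha'|^2\le(1-\zeta^2)|\nabla\alpha|^2+4\alpha^2|\nabla\zeta|^2$. So (8) shows that, on these balls,

$$\int_{B_t}|\nabla\psi|^2\le C(t^2+\epsilon)\qquad(t\le1).$$

Let $x$ lie at distance $\sigma$ from the axis. If $\sigma\le\delta^{1/2}$, an axis-centred ball of radius $t=\sigma+\delta$ contains at least $t/(C\delta)$ disjoint rotated copies of $B_\delta(x)$. Hence $\int_{B_\delta(x)}|\nabla\psi|^2\le C\delta^{3/2}$.

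If $\sigma>\delta^{1/2}$, put $t=\delta^{3/4}$. Let $\alpha'$ be the harmonic replacement of $\alpha$ in the solid torus swept out by $B_t(x)$. Then (8) gives $\int|\nabla(\alpha-\alpha')|^2\le C\sigma t^2/\delta+\epsilon$. By symmetry, at most a fraction $C\delta/\sigma$ of this lies in $B_\delta(x)$, where also $|\nabla\alpha'|\le C/t$ and $\rho^{-2}\le C/\delta$. We again obtain the bound $C\delta^{3/2}$. Covering $B_{4\delta}(x)$ by balls of radius $\delta$ completes the proof. ∎

Let $\tilde\psi(x)$ be the mean of $\psi^x$ over $B_\delta$. It is continuous and tends to $(1,0)$ at infinity. For $\psi\in\mathcal S$, the Poincaré inequality gives $1-|\tilde\psi|^2\le C\kappa$, so $|\tilde\psi|\ge\frac12$ if $\kappa$ is small. We define $\tilde Q(\psi)$ as the degree of $\tilde\psi/|\tilde\psi|$. It has three properties.

(a) It is invariant under the translations (2), which commute with the averaging.

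(b) It agrees for any two fields in $\mathcal S$ that are sufficiently close in $L^6$, since their averages are then uniformly close.

(c) It equals the true degree if $|\nabla_A\psi|\le1/(2\delta)$. Indeed $\psi$ then tends to $(1,0)$, and $|\tilde\psi-\psi|\le\frac12$ because $A(y)\cdot y=0$.

**Lemma 3.** *Fix $\kappa$, and then $\delta$, sufficiently small, and let $R$ be large. If $\mathcal S$ contains a field with $\tilde Q=Q$, then $J$ attains its minimum over such fields. Every minimiser is a smooth stable solution of number $N$ and degree $Q$, with $|\nabla_A\psi|\le1/(4\delta)$. In case II, stability is among $m$-equivariant fields.*

*Proof.* Centre a minimising sequence $\psi^{(j)}$ as in Lemma 1, and pass to a weak $H^1_{\rm loc}$ limit $\psi$. Along a subsequence, let $E_\infty$ and $N_\infty$ be the energy and number outside $B_T$, in the limit $j\to\infty$ followed by $T\to\infty$. Lower semicontinuity gives

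$$E_*\le J(\psi)\le\lim J(\psi^{(j)})-E_\infty+2\Lambda N_\infty.\tag{9}$$

Lemma 1 gives $N_\infty\le\ell R^{5/2}$, so $E_\infty=o(R^2)$. Using $g\le gq+g^{3/2}$ and the Sobolev inequality, with a cutoff whose gradient contributes $O(N/T)$, we get $N_\infty\le E_\infty+CE_\infty^{3/2}$. Therefore $2\Lambda N_\infty\le E_\infty/2$ for large $R$. Now (9) shows that $J(\psi)\le\lim J(\psi^{(j)})$, that $E_\infty\le2\epsilon$, and that $N_\infty\le C\epsilon$.

For large $T$ and $j$, the second component of $\tilde\psi^{(j)}$ thus has squared modulus at most $C\epsilon/\delta^3<\frac14$ outside $B_T$. Its first component cannot vanish there, and the same holds for $\tilde\psi$. All preimages of $(0,1)$ under the normalised averages lie in $B_T$, where the averages converge uniformly. So $\tilde Q(\psi)=Q$, and $\psi$ is a minimiser.

By (b), every minimiser is a local minimiser of $J$ in $L^6$. Under stretching, $E$ changes at a rate at most $E_*+1$ per unit of $\log\lambda$, whereas $2\Lambda\mathcal N$ changes at the rate $(2+o(1))E_*$. Hence $\mathcal N=N$, and stability follows.

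Now vary the values of $\psi$, or its argument along a compactly supported vector field $X$, and restore the number by stretching. This shows that $E-\mu\mathcal N$ is stationary under both kinds of variation, with $\mu=(E-2\int|\partial_z\psi|^2)/N$ and so $|\mu|\le1$. In case II, averaging over rotations extends stationarity from equivariant variations to all variations. Each $\psi^x$, which we again call $\psi$, therefore satisfies in $B_1$

$$-\nabla^2\psi=|\nabla\psi|^2\psi+H,\qquad |H|\le C(1+|\nabla\psi|),$$

$$\Big|\int\big(|\nabla\psi|^2\operatorname{div}X-2\,\partial_i\psi\cdot\partial_j\psi\;\partial_iX_j\big)\Big|\le C\int|X|(1+|\nabla\psi|^2).$$

Radial choices of $X$ give $\Theta'\ge-C(t^2+\Theta)$ for $\Theta(t)=t^{-1}\int_{B_t(y)}|\nabla\psi|^2$. By Lemma 2, $\Theta(t)\le C(\kappa+\delta^3)$ for $y\in B_{2\delta}$ and $t\le2\delta$.

We now use Sharp's estimate [13]. Suppose that $-\nabla^2v=\Omega\cdot\nabla v+F$ in $B_1\subset\mathbb R^3$, with $\Omega$ antisymmetric. If $\sup t^{-1}\int_{B_t(y)\cap B_1}|\Omega|^2$ is small and the same supremum for $\nabla v$ is finite, then

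$$\|\nabla v\|_{L^4(B_{1/2})}\le C(\|v\|_{L^1}+\|F\|_{L^2}).$$

Apply this to $\psi$ minus its mean, rescaled from $B_{2\delta}$ to $B_1$, with $\Omega^{ij}=\psi^i\nabla\psi^j-\psi^j\nabla\psi^i$ in real components. The rescaled gradient is small in $L^4$, and hence in $L^\infty$ on a smaller ball by elliptic bootstrapping. So $\psi$ is smooth, and $|\nabla_A\psi|\le1/(4\delta)$ for small $\kappa$ and $\delta$. Property (c) identifies its degree. ∎

From now on $\delta$ is fixed. Fields with $\psi_1\ge0$ have $\tilde Q=0$, and replacing $\psi_1$ by $|\psi_1|$ never raises $J$. Lemma 3 therefore provides a smooth ground state $w=(u,\psi_2)$ with $u\ge0$ and $J=E_*$, which we centre as in Lemma 1. Until Theorems 1 and 2 are proved, $g,q,p,k_2$ refer to $w$.

We must show that the other charge classes in $\mathcal S$ are not empty. For a horizontal circle $\Gamma$ with centre $a$ and radius $t\ge2$, define

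$$I(\Gamma)=\int_{B_{2t}(a)}\frac{q}{(1+\operatorname{dist}(x,\Gamma))^2}.$$

**Lemma 4.** *For each integer $n$ there is $I_n>0$, independent of $R$, with the following property. If $I(\Gamma)\le I_n$, then $\psi_2\neq0$ on $\Gamma$, and $\mathcal S$ contains a field with $\tilde Q=nd$, where $d$ is the winding of $\psi_2$ along $\Gamma$. In case II, $\Gamma$ is to be centred on the axis.*

*Proof.* Fix a smooth axisymmetric map $V$ from the complement of the unit horizontal circle to $S^1$. Choose it equal to $1$ outside $B_2$, with phase equal to the angle around the circle near the circle. Let $h$ be smooth and nondecreasing, with $h(s)=s$ near $0$ and $h=1$ for $s\ge1$. Put

$$\omega=h(\operatorname{dist}(x,\Gamma))\,V\Big(\frac{x-a}t\Big)^{\pm n},\qquad \psi'=\frac{(\omega u,\psi_2)}{\sqrt{1-(1-|\omega|^2)q}} .$$

Then $|\nabla\omega|\le C_n/(1+\operatorname{dist})$. The function $u/(1+\operatorname{dist})$ is uniformly Lipschitz, so its supremum on $B_{2t}(a)$ tends to zero with $I(\Gamma)$. For small $I(\Gamma)$ it follows that $q$ is small in the unit tube about $\Gamma$, and that $|\nabla_A\psi'|\le1/(2\delta)$.

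Integration by parts gives

$$\int|\nabla(\omega u)|^2=\int\Big(|\omega|^2|\nabla u|^2+q|\nabla\omega|^2-\tfrac12q\,\nabla^2|\omega|^2\Big)\le\int|\nabla u|^2+C_nI(\Gamma).$$

The normalisation acts only in the unit tube, where it raises the energy density and changes the number density by at most $C_nq$. Thus $J(\psi')\le E_*+C_nI(\Gamma)$, and $\psi'\in\mathcal S$ for small $I(\Gamma)$.

Deforming $u$ linearly to $1$ shows that $\psi'$ is homotopic to the normalisation of $(\omega,\psi_2)$. The first component of this map vanishes exactly on $\Gamma$, with transverse winding $\pm n$, while the second winds $d$ times along $\Gamma$. For the appropriate sign its degree is $nd$, and (c) applies. ∎

Suitable circles are found by averaging. With $\zeta$ from Lemma 1, let $P(z)$ and $M(z)$ be the integrals of $\zeta p+q|\nabla\zeta|+k_2$ and of $\zeta^2q$ over the plane at height $z$. We know that $\int P\,dz\le\ell R$. By the Fubini and Chebyshev inequalities,

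$$P(z_0)+\int\frac{P(z)\,dz}{1+|z-z_0|}\le\ell\tag{10}$$

for all $|z_0|<R-R/L$ outside a set of measure $R/\log^3R$. Call these planes *good*. In a good plane, let $D$ be the disc cut out by $B_{R-R/L}$.

The planar Sobolev inequality gives $M\le P+CP^2$, and differentiation gives $|M'|\le2P$. For $t\ge1$ and $|z-z_0|\le2t$, (10) thus yields $M(z)\le\ell t$. Treating $P\le t^{1/2}$ and $P>t^{1/2}$ separately, we deduce $M(z)\le\ell t^{1/2}P(z)$.

Let $\Gamma_s$ be the horizontal circle of radius $s$ about any point of $D$. Since

$$\int(1+\operatorname{dist}(x,\Gamma_s))^{-2}ds\le \frac{C}{1+|z-z_0|},$$

we get $\int_2^tI(\Gamma_s)\,ds\le\ell t^{1/2}$ for $t\le R/(4L)$. Summing over dyadic scales gives

$$\int_L^{R/(4L)}I(\Gamma_t)\,\frac{dt}t\le\ell L^{-1/2}\longrightarrow0.\tag{11}$$

*Proof of Theorem 1.* By Lemmas 3 and 4, it suffices to find a circle with $I(\Gamma)\le I_Q$ and winding $d=1$. Suppose that there is none, along a sequence $R\to\infty$. We claim that then, uniformly over good planes,

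$$\int_Dk_2\ge\int_D|A|^2-o(1).\tag{12}$$

The remaining planes and the outer shell contribute $o(R)$ to $\int_{B_R}|A|^2$. So (12) and (6) give $E_*\ge4\pi R^2+\int_{B_R}|A|^2-CR$. This contradicts (5), because $\beta\ge\beta_1>3$.

It remains to prove (12). Below, gradients are horizontal and $\phi=\phi_2$. From (10) and $|A|\le\ell/R$, the integrals of $q$ and $g|\nabla\phi|^2$ over the part of the plane where $\zeta=1$ are at most $\ell$.

We use the disc growth of Sandier and Jerrard [14]. Disjoint discs are dilated about their centres by the factor $e^s$. Whenever two meet, they are replaced by a disc that contains both and whose radius is the sum of theirs. The total radius grows as $e^s$, and the annuli swept out are disjoint. By the Cauchy–Schwarz inequality, a boundary circle with $g\ge1-\gamma$ and winding $d$ contributes at least $2\pi(1-\gamma)d^2\,ds$ to $\int g|\nabla\phi|^2$.

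By the coarea formula, $\zeta q$ has a regular level $\gamma\in[1/\log R,\,2/\log R]$ of length at most $\ell$. So $\{\zeta q\ge\gamma\}$ is covered by finitely many disjoint discs of total radius at most $\ell$. Grow these for $0\le s\le1$. At some time, the squared windings of those lying in $\{\zeta=1\}$ sum to at most $\ell$. Call the discs at that time *defects*.

Let $a_i$ and $d_i$ be the centres and windings of the defects that are centred in $D$ and have nonzero winding. Then $\sum|d_i|\le\ell$. On any circle in $D$ that misses the defects, $g\ge1-\gamma$ and the winding is the sum of the enclosed $d_i$.

On such a circle $\rho=\text{const}$, we have $\oint A\cdot\nabla\phi\,dl=\pi b\rho\sum_{|a_i|<\rho}d_i$. The circles $\rho=\text{const}$ that meet a defect fill an area of at most $\ell R$. By the Cauchy–Schwarz inequality, discarding them and replacing $g$ by $1$ on the others changes $\int_DgA\cdot\nabla\phi$ by at most $\ell R^{-1/2}$. Integrating in $\rho$ therefore gives

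$$2\int_DgA\cdot\nabla\phi=\pi\beta S\log R+o(1),\qquad S=\sum_id_iW(a_i),\tag{13}$$

where $W(a)=(r_D^2-|a|^2)/R^2\in[0,1]$ and $r_D$ is the radius of $D$.

Now start again with discs of radius $L$ about the $a_i$, merge them until they are disjoint, and grow them until the time $s_*=\log(R/L^3)$. All radii stay between $L$ and $R/(4L)$. For a disc $K$ of this family, put $d_K=\sum_{a_i\in K}d_i$. The weight $W$ varies by at most $C/L$ on $K\cap D$, and is itself at most $C/L$ there if $K\not\subset D$. Hence at every time

$$\sum_{K\subset D}\max(d_K,0)\ge S-\ell/L.$$

The growth involves at most $\ell$ families of concentric circles. In each family, the times at which the circle meets a defect have measure at most $\ell/L$. By (11), the times at which it lies in $D$ and has $I>I_Q$ have measure at most $\ell L^{-1/2}$.

Outside a set of times of measure $o(1)$, our supposition therefore forces $d_K\ne1$ for every $K\subset D$. Every integer other than $1$ satisfies $d_K^2\ge2\max(d_K,0)$. Since $s_*\sim\log R$ and $\beta\le\beta_2<4$, we conclude that

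$$\int_Dg|\nabla\phi|^2\ge(4\pi-o(1))\log R\;\max(S-\ell/L,\,0)\ge\pi\beta S\log R-o(1).$$

Expanding the square in $k_2$, and using (13) and $\int_Dq|A|^2=o(1)$, gives (12). ∎

*Proof of Theorem 2.* In a good plane, (11) provides a circle centred on the axis with $I\le I_n$. Its winding is $m$ by equivariance. Lemmas 3 and 4 give a Skyrmion of charge $mn$ that is stable among equivariant fields. Replacing $\psi_2$ by $|\psi_2|e^{im\chi}$ leaves the topological charge density unchanged and does not increase $|\nabla\psi|$. By (c) the result is again a minimiser, and it has the stated form.

Its energy is within $\epsilon$ of $E_*$. In each good plane the ground state obeys

$$\int_Dk_2\ge m^2\int_{D\cap\{\rho>L\}}\frac{1-q}{\rho^2}\ge2\pi m^2\log\frac{r_D}L-o(1).$$

Integrating in $z$ and using (5) and (6) gives the expansion. ∎

In the classification of Ref. [3], $n$ is the circulation of the vortex ring. So multiply quantised rings, which were not found there, do occur at large $\eta$. For $Q\ge2$ and large $\eta$, the solution $(m,n)=(1,Q)$ has lower energy than the solution $(Q,1)$.

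Finally we show that the field is needed. For global minimisers, spherical symmetry follows from reflection arguments [15]. To treat local minimisers we sum the second variation over conformal vector fields, a device due to Lawson and Simons and to Xin [16], applied here on concentric spheres.

*Proof of Theorem 3.* Suppose $\psi$ is a stable Skyrmion at $b=0$. Let $\mathcal H(v)=\int v\cdot\mathcal Jv$ be the second variation of $E-\mu\mathcal N$, with Jacobi operator $\mathcal J$. Since $\psi$ is onto, there is a compactly supported tangent field $v_0$ with $\mathcal N'(v_0)=1$. Stability then implies $\mathcal H\ge0$ on compactly supported Lipschitz tangent fields with $\mathcal N'(v)=0$.

Write $r=|x|$ and $\hat x=x/r$. Put the origin at a minimum of $y\mapsto\int g(x)(|x-y|-|x|)\,dx$, so that $\int g\,\hat x=0$. The vector fields $X_i=r(e_i-\hat x_i\hat x)$ generate conformal maps of each sphere $r=\text{const}$, and $\operatorname{div}X_i=-2\hat x_i$.

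Let $\tau$ be the part of the angular Laplacian $\nabla^2_{S^2}\psi$ tangent to $S^3$. Angular derivatives enter the field equation only through the term $-r^{-2}\tau$. Under composition with a conformal map of $S^2$, $\tau$ is multiplied by the area factor, while all other terms are simply transported. Differentiating along the flow of $X_i$, we find that $v_i=X_i\cdot\nabla\psi$ satisfies

$$\mathcal Jv_i=2\hat x_i\,r^{-2}\tau.$$

This holds weakly across the origin, since $v_i$ is Lipschitz there. Moreover $\sum_i\hat x_iv_i=0$. For a radial cutoff $\zeta$ between $B_T$ and $B_{2T}$ we therefore have, as $T\to\infty$,

$$\sum_i\mathcal H(\zeta v_i)=\sum_i\int|\nabla\zeta|^2|v_i|^2\le C\int_{r>T}|\nabla\psi|^2\to0,\qquad \mathcal N'(\zeta v_i)=2\int\zeta g\,\hat x_i\to0.$$

The fields $\zeta v_i-\mathcal N'(\zeta v_i)v_0$ satisfy the constraint. Their second variations are nonnegative with sum tending to zero, so each tends to zero. The Cauchy–Schwarz inequality for $\mathcal H$ now gives $\int v\cdot\mathcal Jv_i=0$ whenever $\mathcal N'(v)=0$. Thus $\mathcal Jv_i=c_i\,\delta\mathcal N/\delta\psi$ for some $c\in\mathbb R^3$.

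Contracting with a unit vector $e\perp c$ gives $(e\cdot\hat x)\tau=0$, so $\tau\equiv0$. Consequently

$$\frac d{dr}\int_{S^2}|\nabla_{S^2}\psi|^2=-2\int_{S^2}\tau\cdot\partial_r\psi=0 .$$

The integral on the left tends to zero as $r\to0$. Hence $\psi$ depends only on $r$ and has degree zero, a contradiction. ∎

The three-dimensional stability seen on a lattice in Ref. [3] therefore does not hold for the continuum functional, although the stability within the cylindrical ansatz does hold at large $\eta$. Theorem 3 concerns relaxation at fixed particle number. It says nothing about lifetimes under dissipationless dynamics, or about moving Skyrmions at fixed impulse.

To conclude, we express the stability condition in laboratory terms. The field in (1) is equivalent to rotating the second component alone at a rate $\Omega_2$, with the centrifugal force compensated. For atoms of mass $m_a$ and a droplet of radius $R_d\gg\xi_\Delta$, the window in Theorem 1 is

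$$\frac32<\frac{m_a\Omega_2R_d^2}{\hbar\log(2R_d/\xi_\Delta)}<2 .$$

Inside it, any prescribed charge is carried by a stable Skyrmion once the droplet is large enough, and the rotation rate required tends to zero as the droplet grows. We do not claim that the upper limit is sharp. Our proofs give no numerical value for the minimum size and, like the computations of Ref. [3], are confined to the limit of constant total density.

---

[1] T. H. R. Skyrme, Proc. R. Soc. A **260**, 127 (1961).

[2] J. Ruostekoski and J. R. Anglin, Phys. Rev. Lett. **86**, 3934 (2001).

[3] R. A. Battye, N. R. Cooper and P. M. Sutcliffe, Phys. Rev. Lett. **88**, 080401 (2002); cond-mat/0109448.

[4] C. M. Savage and J. Ruostekoski, Phys. Rev. Lett. **91**, 010403 (2003).

[5] J. Ruostekoski, Phys. Rev. A **70**, 041601(R) (2004).

[6] S. Wüster, T. E. Argue and C. M. Savage, Phys. Rev. A **72**, 043616 (2005).

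[7] T. Kawakami, T. Mizushima, M. Nitta and K. Machida, Phys. Rev. Lett. **109**, 015301 (2012).

[8] M. A. Metlitski and A. R. Zhitnitsky, JHEP **06**, 017 (2004); E. Radu and M. S. Volkov, Phys. Rep. **468**, 101 (2008).

[9] F. Lin, T.-C. Lin and J. Wei, Acta Math. Sci. **29B**, 751 (2009).

[10] N. Fusco, F. Maggi and A. Pratelli, Ann. Math. **168**, 941 (2008).

[11] H. Brezis and L. Nirenberg, Selecta Math. **1**, 197 (1995); J. Rubinstein and P. Sternberg, Commun. Math. Phys. **179**, 257 (1996).

[12] R. Schoen and K. Uhlenbeck, Invent. Math. **78**, 89 (1984).

[13] B. Sharp, Methods Appl. Anal. **21**, 221 (2014); arXiv:1112.1127, Theorem 1.2 with $n=3$, $p=2$.

[14] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999).

[15] O. Lopes, J. Differential Equations **124**, 378 (1996); M. Mariş, Arch. Ration. Mech. Anal. **192**, 311 (2009).

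[16] H. B. Lawson and J. Simons, Ann. Math. **98**, 427 (1973); Y. L. Xin, Duke Math. J. **47**, 609 (1980).
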